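\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cleanness and the exchange property]{Cleanness and the exchange property in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is clean when each of its elements is an idempotent plus a unit.
We show that a unital real or complex Banach algebra is clean exactly when it is an exchange ring.
For $C^*$-algebras this is the recent theorem of Cui, Ma, and Yuan that cleanness amounts to real rank zero.
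Our proof needs no involution and no norm: it applies to every real algebra whose unit group is open along finite-dimensional subspaces.
In contrast, the equivalence fails for Banach algebras over each complete non-archimedean field.
As consequences, cleanness of Banach algebras passes to corners, and the algebras of bounded operators on $c_0$ and on $\ell^p$, $1\leqslant p<\infty$, are clean.
\end{abstract}

\maketitle

\section{Introduction}

A unital ring $R$ is an \emph{exchange ring} if each $a\in R$ admits an idempotent $e\in aR$ with $1-e\in(1-a)R$.
An element of $R$ is \emph{clean} if it is an idempotent plus a unit, and $R$ is \emph{clean} if all of its elements are.
Clean rings are exchange rings by a result of Nicholson \cite[Proposition~1.8]{Nicholson-77}.
The converse is false, even for complex algebras: Camillo and Yu \cite[p.~4746]{CY-94} observed that a regular algebra constructed by Bergman is not clean.

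Among unital $C^*$-algebras, the exchange rings are those of real rank zero, by Ara, Goodearl, O'Meara, and Pardo \cite[Theorem~7.2]{AGOP-98}.
\v{S}ter \cite[Corollary~3.7]{Ster-14} realized these algebras as corners of clean algebras, and Cui, Ma, and Yuan \cite[Theorem~1.1]{CMY-26} have recently shown that they are themselves clean.
The argument of \cite{CMY-26} cuts the spectrum of the real part of an element and then uses positivity, so it depends on the involution.
Our first result removes the $C^*$-hypothesis.

\begin{theorem}\label{thm banach}
For a unital real or complex Banach algebra $\mathcal A$, the conditions below are equivalent:
\begin{enumerate}
\item[$(1)$] $\mathcal A$ is an exchange ring;
\item[$(2)$] $\mathcal A$ is clean;
\item[$(3)$] $\mathcal A$ is isomorphic to a corner of a clean ring.
\end{enumerate}
\end{theorem}

The content of Theorem~\ref{thm banach} lies in $(1)\Rightarrow(2)$.
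It follows that corners of clean Banach algebras are clean, which is not true of rings in general \cite{Ster-12}.
In Corollary~\ref{cor consequences} we also determine when an extension of Banach algebras is clean, and we show that every bounded operator on $c_0$ or on $\ell^p$, $1\leqslant p<\infty$, is an idempotent plus an invertible operator.
No cancellation property of projective modules is assumed in Theorem~\ref{thm banach}.
Such properties can fail already for $C^*$-algebras of real rank zero \cite[Corollary~10.2]{AGL-26}.

The norm enters our proof only through the following property.

\begin{definition}\label{def open}
A unital real algebra $R$ has \emph{finitely open units} if for all $x_1,\dots,x_n\in R$ there is $\delta>0$ such that $1+\sum_it_ix_i$ is a unit whenever $t_1,\dots,t_n\in(-\delta,\delta)$.
\end{definition}

This holds in every real or complex topological algebra with an open unit group, and in every inverse-closed subalgebra of such an algebra.
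Our second result therefore covers, for example, Fr\'echet algebras with an open unit group and dense inverse-closed subalgebras of $C^*$-algebras.

\begin{theorem}\label{thm open}
A unital real algebra with finitely open units is clean if and only if it is an exchange ring.
\end{theorem}

Bergman's example shows that the hypothesis on the units cannot simply be dropped.
The connectedness of the real line is essential as well, and our third result determines exactly which scalar fields are allowed.

\begin{theorem}\label{thm fields}
For a field $\mathbb K$ that is complete with respect to a nontrivial absolute value, the conditions below are equivalent:
\begin{enumerate}
\item[$(1)$] every unital Banach $\mathbb K$-algebra that is an exchange ring is clean;
\item[$(2)$] $\mathbb K$ is archimedean.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm open} separates two kinds of behavior of an element $a$.
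Where $a$ moves a direct summand off itself, a purely algebraic elimination produces a clean decomposition.
Where it does not, $a$ commutes with all idempotents, and its spectrum can be cut as in the commutative case.
The main difficulty is to join the two parts, since an ideal need not contain an approximate identity of idempotents.
Proposition~\ref{prop corner} overcomes it: if $a-\lambda$ is right invertible modulo an ideal for all $\lambda\leqslant0$, then $a$ has an invertible corner whose complementary idempotent lies in that ideal.

For $C^*$-algebras, \cite[Theorem~1.1]{CMY-26} also provides an idempotent $e$ with $\|(a-e)^{-1}\|\leqslant2+\varepsilon$.
No uniform bound of this kind holds in Banach algebras.
In $\mathbb C[x]/(x^2)$, normed by $\|\alpha+\beta x\|=|\alpha|+|\beta|$, the element $a=\frac12+tx$ satisfies $\|(a-e)^{-1}\|=2+4|t|$ for both idempotents $e$.
The example leaves room for a bound on the spectral radius, which we have been able neither to prove nor to refute.

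\begin{question}\label{qu radius}
Let $\mathcal A$ be a clean complex Banach algebra, $a\in\mathcal A$, and $\varepsilon>0$.
Is there an idempotent $e$ such that $a-e$ has an inverse of spectral radius at most $2+\varepsilon$?
\end{question}

Section~\ref{sec displaced} contains the algebraic part of the argument, and Section~\ref{sec corners} constructs invertible corners.
Theorems~\ref{thm banach} and~\ref{thm open} and their consequences are proved in Section~\ref{sec clean}, and Theorem~\ref{thm fields} in Section~\ref{sec fields}.

\section{Cleanness and displaced right ideals}
\label{sec displaced}

We write $U(R)$ for the unit group of a unital ring $R$, and we allow $R=0$.
We regard $R$ as a right module over itself, on which the elements of $R$ act by left multiplication.
Finite direct sum decompositions of this module correspond to families of orthogonal idempotents with sum $1$.
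The exchange condition is left-right symmetric, and an exchange ring $R$ has the following properties; see \cite[Sections~1 and~2]{Nicholson-77}.
\begin{enumerate}
\item[(E1)] If $R=\mathfrak r_1+\dots+\mathfrak r_n$ for right ideals $\mathfrak r_i$, then there are orthogonal idempotents $e_i\in\mathfrak r_i$ with sum $1$.
\item[(E2)] Corners and quotients of $R$ are exchange rings, and idempotents lift modulo every ideal of $R$.
\end{enumerate}

The first lemma is a standard form of the exchange property, proved here in the version that we need.

\begin{lemma}\label{lem exchange}
Let $h$ be an idempotent of a ring $R$ such that $(1-h)R(1-h)$ is an exchange ring.
If $R=hR+\mathfrak r_1+\mathfrak r_2$ for right ideals $\mathfrak r_1,\mathfrak r_2$, then $R=hR\oplus C_1\oplus C_2$ for some right ideals $C_i\subseteq\mathfrak r_i$.
\end{lemma}

\begin{proof}
Put $w=1-h$, and choose $x_i\in\mathfrak r_i$ with $w=wx_1w+wx_2w$.
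By (E1) in $wRw$, there are orthogonal idempotents $e_1,e_2$ with sum $w$ such that $e_i=wx_is_i$ for some $s_i\in wRe_i$.
The elements $y_i=x_is_i\in\mathfrak r_i$ satisfy $y_i=y_ie_i$ and $wy_i=e_i$.
Hence $w$ maps $y_iR$ bijectively onto $e_iR$.
Since $w\colon R\to e_1R\oplus e_2R$ has kernel $hR$, we may take $C_i=y_iR$.
\end{proof}

Khurana, Lam, and Nielsen \cite{KLN-17} described the exchange property by a Sylvester equation.
The next lemma is a perturbed version of that equation.

\begin{lemma}\label{lem sylvester}
Let $S$ be a ring, $b\in S$, and let $f$ be an idempotent with $1-f\in bS$ and $f\in(b-1)S$.
For each $c\in S$ there is $v\in S$ such that $c+bv-vf\in U(S)$.
\end{lemma}

\begin{proof}
Write $1-f=bx$ and $f=(b-1)y$.
For $d_1\in(1-f)S(1-f)$ and $d_2\in fSf$, the element $v=xd_1+yd_2$ satisfies $bv-vf=d_1+d_2$.
Thus the diagonal entries of $c+bv-vf$ with respect to $1=(1-f)+f$ can be prescribed freely, while the other entries are those of $c$.
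We choose them so that
\begin{equation*}
c+bv-vf=
\begin{pmatrix}1&c_{12}\\c_{21}&1+c_{21}c_{12}\end{pmatrix}
=\begin{pmatrix}1&0\\c_{21}&1\end{pmatrix}
\begin{pmatrix}1&c_{12}\\0&1\end{pmatrix}.\qedhere
\end{equation*}
\end{proof}

\begin{definition}\label{def displaced}
A right ideal $P$ of $R$ is \emph{displaced} by $a\in R$ if $a$ is injective on $P$ and $R=P\oplus aP\oplus N$ for some right ideal $N$.
The idempotents of such a decomposition will be denoted by $p,q,r$.
\end{definition}

In this situation the ideal $RP=RpR$ contains $q$.
To prove that $a$ is clean, it is enough to find a decomposition $R=A\oplus B$ such that $a$ is injective on $A$, $a-1$ is injective on $B$, and $R=aA\oplus(a-1)B$.
Indeed, $a-e$ is then bijective, where $e$ is the projection onto $B$ along $A$.
This point of view is due to Camillo, Khurana, Lam, Nicholson, and Zhou \cite{CKLNZ-06}.
We build $A$ and $B$ one piece at a time, keeping a spare copy of $P$ at every stage.

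\begin{proposition}\label{prop full}
Let $R$ be an exchange ring.
If $a\in R$ displaces a right ideal $P$ with $RP=R$, then $a$ is clean.
\end{proposition}

\begin{proof}
Write $r=\sum_{i=1}^mrx_ipy_ir$.
By (E1) in $rRr$, we have $r=r_1+\dots+r_m$ with orthogonal idempotents $r_i\in rx_ipR$.
The projective module $N_i=r_iR$ is the image of $P$ under $r_ix_i$, so it is isomorphic to a direct summand of $P$.
Put $N_{>i}=\bigoplus_{j>i}N_j$.

For $i=0,\dots,m$ we construct right ideals $A\supseteq P$, $B$, and $Z\cong P$ such that $a$ is injective on $A$, $a-1$ is injective on $B$, and
\begin{equation}\label{equ state}
R=A\oplus B\oplus Z\oplus N_{>i}
 =aA\oplus(a-1)B\oplus P\oplus N_{>i}.
\end{equation}
For $i=0$, take $A=P$, $B=0$, and $Z=aP$.

Suppose that $A,B,Z$ have been found for $i-1$.
The ring $S=\operatorname{End}_R(N_i)\cong r_iRr_i$ is an exchange ring.
Let $\pi\colon R\to N_i$ be the projection along $aA\oplus(a-1)B\oplus P\oplus N_{>i}$, and let $\iota\colon N_i\to Z$ be an embedding with $Z=\iota N_i\oplus Z_0$.
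Put $b=\pi a|_{N_i}\in S$, and choose an idempotent $f\in S$ with $1-f\in bS$ and $f\in(b-1)S$.
Apply Lemma~\ref{lem sylvester} to $c=\pi a\iota-\pi\iota f$, and use the resulting $v\in S$ to define $\theta=\iota+v\colon N_i\to Z\oplus N_i$.
Then
\begin{equation*}
\pi\bigl(a\theta(1-f)+(a-1)\theta f\bigr)=c+bv-vf\in U(S).
\end{equation*}
Hence $a\theta(1-f)+(a-1)\theta f$ maps $N_i$ bijectively onto a complement of $\ker\pi$.
Moreover, $\theta$ is injective and $Z\oplus N_i=\theta N_i\oplus Z_0\oplus N_i$.
It follows that
\begin{equation*}
A\oplus\theta(1-f)N_i,\qquad B\oplus\theta fN_i,\qquad Z_0\oplus N_i
\end{equation*}
have the required properties for $i$.

Now let $A,B,Z$ satisfy \eqref{equ state} for $i=m$, and let $\pi\colon R\to P$ be the projection along $aA\oplus(a-1)B$.
Since $aP\subseteq aA$, the map $\pi(a-1)$ equals $-1$ on $P$.
Choose an isomorphism $\sigma\colon Z\to P$ and put $\phi=\pi(a-1)|_Z-\sigma$.
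Then
\begin{equation*}
\pi(a-1)(z+\phi z)=\sigma z\qquad(z\in Z).
\end{equation*}
Let $B'=B\oplus(1+\phi)Z$.
We have $R=A\oplus B'$ because $\phi Z\subseteq P\subseteq A$.
By the last display, $a-1$ is injective on $B'$ and $R=aA\oplus(a-1)B'$.
Therefore $a$ is clean.
\end{proof}

A displaced right ideal can be enlarged so that it accounts for any given off-diagonal idempotent.

\begin{lemma}\label{lem enlarge}
Let $R$ be an exchange ring, and let $P$ be displaced by $a\in R$.
If $e$ and $k$ are idempotents with $k\in ea(1-e)R$, then $a$ displaces a right ideal $P'\supseteq P$ with $k\in RP'$.
\end{lemma}

\begin{proof}
We first note that a right ideal $P'$ is displaced by $a$ as soon as there is an $R$-linear map $\pi\colon R\to P'$ such that $\pi|_{P'}=0$ and $\pi a|_{P'}$ is an automorphism of $P'$.
Indeed, we may assume that this automorphism is the identity.
The map $P'\oplus P'\to R$, $(x,y)\mapsto x+ay$, followed by $(\pi a,\pi)$, is then the bijection $(x,y)\mapsto(x+\pi a^2y,y)$.
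So the first map is a split injection.

All congruences below are modulo $RP$.
Since $r\equiv1$, property (E2) for $rRr$ gives an idempotent $f\in rRr$ with $f\equiv e$.
Write $k=ea(1-e)y$ and put $x=fa(r-f)yr\in rRr$, so that $x\equiv k$.
Choose an idempotent $l\in rRr$ with $l\in xR$ and $r-l\in(r-x)R$.
Then
\begin{equation*}
l-x=(r-x)l-x(r-l)\in(x-x^2)R\subseteq RP,
\end{equation*}
and hence $l\equiv k$.
Write $l=faz$ with $z\in(r-f)Rl$, and let $P'=P\oplus zR$.
Then $k\in l+RP\subseteq RP'$.

Let $\pi_1\colon R\to P$ be the inverse of $a|_P$ on $aP$ and zero on $P\oplus rR$.
Let $\pi_2\colon R\to zR$ be left multiplication by $zf$.
The map $\pi_2$ vanishes on $P$, $aP$, and $zR$, and $\pi_2az=zl=z$.
Thus $\pi=\pi_1+\pi_2$ vanishes on $P'$.
Moreover, $\pi a$ is the identity on $P$ and sends $x'\in zR$ to $x'+\pi_1ax'$.
It is therefore an automorphism of $P'$.
\end{proof}

\section{Invertibility modulo ideals and invertible corners}
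\label{sec corners}

Let $R$ be a real algebra with finitely open units.
Its corners and quotients again have finitely open units, and for $a\in R$ the element $a-\lambda$ is a unit for all real $\lambda$ of large modulus.
Moreover, if $x,y\colon\mathbb R^m\to R$ are affine maps, then
\begin{equation}\label{equ open}
\{t\in\mathbb R^m\colon x(t)R+y(t)R=R\}\quad\text{is open}.
\end{equation}
Indeed, if $x(t_0)u+y(t_0)v=1$, then $x(t)u+y(t)v$ is a unit for $t$ near $t_0$.

The following connectedness argument goes back to the work of Corach and Su\'arez \cite{CS-85} on stable rank in commutative Banach algebras.

\begin{lemma}\label{lem path}
Let $R$ be a real algebra with finitely open units, $\mathfrak s$ a right ideal, and $x\in R$.
If $(1+tx)R+\mathfrak s=R$ for all $t\in[0,1]$, then $1+x\in U(R)+\mathfrak s$.
\end{lemma}

\begin{proof}
Fix $t_0\in[0,1]$ and write $1=(1+t_0x)y+z$ with $z\in\mathfrak s$.
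Then
\begin{equation*}
1+tx=(1+t_0x)\bigl(1+(t-t_0)yx\bigr)+(t-t_0)zx,
\end{equation*}
and $1+(t-t_0)yx$ is a unit for $t$ near $t_0$.
The set $U(R)+\mathfrak s$ is invariant under right multiplication by units and under addition of elements of $\mathfrak s$.
Hence, for $t$ near $t_0$, it contains $1+tx$ if and only if it contains $1+t_0x$.
It contains $1$, and $[0,1]$ is connected.
\end{proof}

A sum of direct summands need not be a direct summand.
The next lemma shows that this does not matter for perturbations of units.

\begin{lemma}\label{lem single}
Let $R$ be an exchange ring and $\mathfrak s$ a right ideal generated by idempotents.
Each element of $U(R)+\mathfrak s$ lies in $U(R)+kR$ for some idempotent $k\in\mathfrak s$.
\end{lemma}

\begin{proof}
By induction on the number of generators involved, it is enough to prove the following.
If $g,h$ are idempotents and $x\in U(R)+gR$, then $x\in U(R)+kR$ for an idempotent $k$ with $hR\subseteq kR\subseteq gR+hR$.

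We are free to multiply $x$ on the right by units, so we may assume that $x=1+gy$.
The unit $v=1+gy(1-g)$ satisfies $x(1-g)=v(1-g)$.
Hence $x'=xv^{-1}$ fixes every element of $C=v(1-g)R$.
Since $R=C+gR$, Lemma~\ref{lem exchange} gives
\begin{equation*}
R=hR\oplus G'\oplus C',\qquad G'\subseteq gR,\quad C'\subseteq C.
\end{equation*}
Let $k$ be the projection onto $hR\oplus G'$ along $C'$.
Then $x'(1-k)=1-k$, and therefore
\begin{equation*}
x'=\bigl(1+(1-k)x'k\bigr)+k(x'-1)\in U(R)+kR.\qedhere
\end{equation*}
\end{proof}

For the rest of this section, $R$ denotes a real algebra with finitely open units that is an exchange ring.
The two preceding lemmas combine to give a property closely related to the weak cleanness of \v{S}ter \cite{Ster-14}.

\begin{lemma}\label{lem weak}
For each $x\in R$ there is an idempotent $k\in xR$ such that $1+x\in U(R)+kR$.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the right ideal generated by the idempotents in $xR$.
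For each real $t$ we have $(1+tx)R+xR=R$, so $(1+tx)R+\mathfrak s=R$ by (E1).
Now apply Lemmas~\ref{lem path} and~\ref{lem single}.
\end{proof}

We use Lemma~\ref{lem weak} in a corner to replace a perturbed idempotent by a true one.

\begin{lemma}\label{lem straighten}
Let $g\in R$ be an idempotent, $n\in(1-g)Rg$, and $b\in R$.
There is an idempotent $g^+\in RgR$ such that $g+bn\in g^+R+bg^+R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem weak} in $S=gRg$ to $x=gbn$.
We obtain $y,z\in S$ such that $k=xy$ is an idempotent and $g+x+kz\in U(S)$.
We may assume that $y=yk$.
The element $h=nygb$ satisfies $hny=nyk=ny$.
Hence $h$ is an idempotent and $hR=nyR\subseteq(1-g)R$.

Put $\rho=g+bn+bnyz$.
Then $\rho=\rho g$ and $g\rho=g+x+kz\in U(S)$.
So $g$ maps $\rho R$ bijectively onto $gR$, and $R=\rho R\oplus(1-g)R$.
As $hR$ is a direct summand of $(1-g)R$, we have $\rho R\oplus hR=g^+R$ for an idempotent $g^+$.
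Both $\rho$ and $h$ lie in $RgR$, hence so does $g^+$.
Finally, $g+bn=\rho-b(nyz)\in g^+R+bg^+R$.
\end{proof}

The exchange property supplies an idempotent for each single value of a parameter.
Polynomial interpolation now yields one idempotent for a whole interval.

\begin{proposition}\label{prop interval}
Let $\mathcal I$ be an ideal of $R$, $a\in R$, and $K\subseteq\mathbb R$ a compact interval.
If $(a-\lambda)R+\mathcal I=R$ for all $\lambda\in K$, then there is an idempotent $g\in\mathcal I$ such that $(a-\lambda)R+gR=R$ for all $\lambda\in K$.
\end{proposition}

\begin{proof}
Say that an idempotent $g$ \emph{covers} a set of real numbers if $(a-\lambda)R+gR=R$ for all $\lambda$ in that set.
By (E1) and \eqref{equ open}, each point of $K$ has a neighborhood covered by an idempotent in $\mathcal I$.
Subdividing $K$, we see that it is enough to treat $K=[\alpha,\beta]$ under the assumption that $[\alpha,\tau]$ and $[\tau,\beta]$ are covered by idempotents $g_1,g_2\in\mathcal I$, respectively, where $\alpha<\tau<\beta$.

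Two applications of Lemma~\ref{lem exchange} give
\begin{align*}
R&=g_1R\oplus C_1, && C_1\subseteq(a-\tau)R,\\
R&=g_2R\oplus G\oplus C, && G\subseteq g_1R,\quad C\subseteq C_1.
\end{align*}
By the modular law, $C_1=C\oplus H$ with $H=C_1\cap(g_2R\oplus G)\subseteq\mathcal I$.
Let $g$ and $g'$ be the projections along $C$ onto $g_1R\oplus H$ and $g_2R\oplus G$, respectively.
They belong to $\mathcal I$ and cover $[\alpha,\tau]$ and $[\tau,\beta]$, respectively.
Since $(1-g)R=(1-g')R=C$, the element $n=g'-g$ lies in $(1-g)Rg$.

Consider the set
\begin{equation*}
\Omega=\{(\lambda,s)\in\mathbb R^2\colon(a-\lambda)R+(g+sn)R=R\},
\end{equation*}
which is open by \eqref{equ open}.
It contains $[\alpha,\tau]\times\{0\}$ and $[\tau,\beta]\times\{1\}$.
It also contains $\{\tau\}\times[0,1]$, because $1-g-sn\in C\subseteq(a-\tau)R$.
Choose $0<\delta<\beta-\tau$ with $[\tau,\tau+\delta]\times[0,1]\subseteq\Omega$.
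Then $\Omega$ contains the graph of the continuous function on $K$ that is $0$ on $[\alpha,\tau]$, is $1$ on $[\tau+\delta,\beta]$, and is affine in between.
By the Weierstrass approximation theorem, $\Omega$ contains the graph over $K$ of a real polynomial $\varphi$.

Lemma~\ref{lem straighten} provides an idempotent $g^+\in RgR\subseteq\mathcal I$ with $g+\varphi(a)n\in g^+R+\varphi(a)g^+R$.
For $\lambda\in K$ we have $\varphi(a)-\varphi(\lambda)\in(a-\lambda)R$, and hence
\begin{equation*}
g+\varphi(\lambda)n\in(a-\lambda)R+g^+R.
\end{equation*}
Since $(\lambda,\varphi(\lambda))\in\Omega$, the idempotent $g^+$ covers $K$.
\end{proof}

In the language of linear systems, the last step moves a point out of the spectrum by state feedback.

\begin{proposition}\label{prop corner}
Let $\mathcal I$ be an ideal of $R$, and let $a\in R$ satisfy $(a-\lambda)R+\mathcal I=R$ for all $\lambda\leqslant0$.
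Then there is an idempotent $w$ such that $1-w\in\mathcal I$ and $waw\in U(wRw)$.
\end{proposition}

\begin{proof}
Since $a-\lambda$ is a unit for large $|\lambda|$, Proposition~\ref{prop interval} gives an idempotent $g\in\mathcal I$ with $(a-\lambda)R+gR=R$ for all $\lambda\leqslant0$.
Put $e=1-g$, $S=eRe$, and $b=eae$, and consider the right ideal $\mathfrak s=eagRe$ of $S$.
If $1=(a-\lambda)y+gy'$, then
\begin{equation*}
e=e(a-\lambda)ye=(b-\lambda e)eye+eagye.
\end{equation*}
Thus $(b-\lambda e)S+\mathfrak s=S$ for all $\lambda\leqslant0$.
It follows that $((1-t)e+tb)S+\mathfrak s=S$ for all $t\in[0,1]$.
By Lemma~\ref{lem path}, there is $z\in gRe$ with $b+eaz\in U(S)$.

The element $v=1+z$ is a unit with inverse $1-z$.
Let $w=vev^{-1}$.
Then $1-w=vgv^{-1}\in\mathcal I$, and
\begin{equation*}
v^{-1}(waw)v=ev^{-1}ave=ea(e+z)=b+eaz.
\end{equation*}
Hence $waw\in U(wRw)$.
\end{proof}

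\section{Cleanness and the exchange property}
\label{sec clean}

One more lemma is needed, to handle elements that commute with every idempotent.

\begin{lemma}\label{lem commuting}
Let $R$ be a real algebra with finitely open units that is an exchange ring, and suppose that $a\in R$ commutes with all idempotents of $R$.
Then there is an idempotent $f$ such that $f\in(a-\mu)R$ for all $\mu\geqslant1$ and $1-f\in(a-\lambda)R$ for all $\lambda\leqslant0$.
\end{lemma}

\begin{proof}
For $X\subseteq\mathbb R$, put $\mathfrak r(X)=\bigcap_{\lambda\in X}(a-\lambda)R$.
This right ideal is invariant under left multiplication by idempotents.
Call $X$ and $Y$ \emph{separated} if $\mathfrak r(X)+\mathfrak r(Y)=R$.
By (E1), this means that some idempotent $e$ satisfies $e\in\mathfrak r(X)$ and $1-e\in\mathfrak r(Y)$.

If $X$ and $X'$ are both separated from $Y$, by idempotents $e$ and $e'$, then
\begin{equation*}
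ee'\in\mathfrak r(X\cup X'),\qquad 1-ee'=(1-e)+e(1-e')\in\mathfrak r(Y).
\end{equation*}
Hence $X\cup X'$ is separated from $Y$.

Next let $\lambda\ne\mu$.
There is an idempotent $e=(a-\lambda)y$ with $1-e\in(a-\mu)R$.
For $\lambda'$ near $\lambda$, the element $(a-\lambda')eye=e+(\lambda-\lambda')eye$ is a unit of $eRe$, so $e\in(a-\lambda')R$.
The same reasoning applies to $1-e$ near $\mu$.
Thus distinct points have separated neighborhoods.

Applying compactness in one variable and then in the other, we find that disjoint compact sets are separated.
It remains to take $[1,L]$ and $[-L,0]$, with $L$ so large that $a-\lambda$ is a unit for $|\lambda|\geqslant L$.
\end{proof}

The pieces can now be assembled.
The triangular idempotent in Step~3 plays the same role as the one in \cite[Lemma~2.2]{CMY-26}, and the Schur complement in Step~4 is the device of Han and Nicholson \cite{HN-01}.

\begin{proof}[Proof of Theorem~\ref{thm open}]
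Clean rings are exchange rings by \cite[Proposition~1.8]{Nicholson-77}.
Conversely, let $R$ be a real algebra with finitely open units that is an exchange ring, and fix $a\in R$.

\emph{Step 1: cutting the spectrum modulo an ideal.}
Let $\mathcal I$ be the ideal generated by all idempotents $k$ such that $k\in ea(1-e)R$ for some idempotent $e$.
Let $\mathcal J$ be the preimage in $R$ of the Jacobson radical of $R/\mathcal I$.

Suppose that $e$ is an idempotent and $x\in ea(1-e)R$.
There is an idempotent $k\in xR$ with $1-k\in(1-x)R$.
Since $k\in\mathcal I$, the element $1-x$ is right invertible modulo $\mathcal I$.
This shows that $ea(1-e)\in\mathcal J$, and likewise $(1-e)ae\in\mathcal J$.
As idempotents lift, the image of $a$ commutes with all idempotents of $R/\mathcal J$.

Apply Lemma~\ref{lem commuting} in $R/\mathcal J$, lift the resulting idempotent to an idempotent $f\in R$, and put
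\begin{equation*}
b=(1-f)a(1-f)+f(1-a)f.
\end{equation*}
Modulo $\mathcal J$, we have $b-\lambda\equiv(a-\lambda)(1-f)-(a-(1-\lambda))f$.
For $\lambda\leqslant0$, this element is right invertible modulo $\mathcal J$ by the choice of $f$.
Hence it is right invertible modulo $\mathcal I$, so that $(b-\lambda)R+\mathcal I=R$.

\emph{Step 2: choosing a displaced right ideal.}
For each $\lambda\leqslant0$ there is $x_\lambda\in\mathcal I$ with $(b-\lambda)R+x_\lambda R=R$.
By \eqref{equ open} and the invertibility of $b-\lambda$ for large $|\lambda|$, finitely many of the elements $x_\lambda$ suffice for all $\lambda\leqslant0$.
They lie in an ideal generated by finitely many of the idempotents $k$ from Step~1.
Starting with the zero right ideal and applying Lemma~\ref{lem enlarge} repeatedly, we find a right ideal $P$ displaced by $a$ such that $RP$ contains these idempotents.
Then
\begin{equation}\label{equ ray}
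(b-\lambda)R+RP=R\qquad(\lambda\leqslant0).
\end{equation}
Let $p,q,r$ be as in Definition~\ref{def displaced}.

\emph{Step 3: a clean corner.}
Since $1-r\in RP$, there is an idempotent $f_1\in rRr$ with $f_1-f\in RP$.
Put
\begin{equation*}
f_0=r-f_1,\qquad b_0=f_0af_0,\qquad b_1=f_1(1-a)f_1.
\end{equation*}
Then $b\equiv b_0+b_1$ modulo $RP$.
By \eqref{equ ray}, for $i=0,1$ and $\lambda\leqslant0$, the element $b_i-\lambda f_i$ is right invertible in $f_iRf_i$ modulo the ideal $RP\cap f_iRf_i$.
Proposition~\ref{prop corner} gives idempotents $w_i\in f_iRf_i$ with $f_i-w_i\in RP$ such that
\begin{equation*}
w_0aw_0\in U(w_0Rw_0),\qquad w_1(a-1)w_1\in U(w_1Rw_1).
\end{equation*}
Let $w=w_0+w_1$ and $e=w_1+w_1aw_0$.
Then $e$ is an idempotent of $wRw$, and
\begin{equation*}
u=waw-e=
\begin{pmatrix}w_0aw_0&w_0aw_1\\0&w_1(a-1)w_1\end{pmatrix}
\end{equation*}
has an inverse $u^{-1}$ in $wRw$.

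\emph{Step 4: the complementary corner.}
Let
\begin{equation*}
s=1-w=p+q+(f_0-w_0)+(f_1-w_1),\qquad S=sRs.
\end{equation*}
We have $p,q\in S$ and $s\in RpR$, so $SpS=S$.
Consider the Schur complement
\begin{equation*}
a'=sas-sau^{-1}as\in S.
\end{equation*}
Since $ap\in qR$ and $wq=0$, we have $a'p=ap$.
The inverse of $a\colon pR\to qR$ is left multiplication by an element of $pRq\subseteq S$.
Hence $a'$ maps $pS$ bijectively onto $qS$, and $pS$ is displaced by $a'$ in the exchange ring $S$.
By Proposition~\ref{prop full}, there is an idempotent $e'\in S$ with $a'-e'\in U(S)$.

With respect to $1=w+s$, the element $a-(e+e')$ has the invertible diagonal entry $u$, and the corresponding Schur complement is $a'-e'$.
It is therefore a unit.
As $e+e'$ is an idempotent, $a$ is clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm banach}]
A unital Banach algebra has finitely open units, so Theorem~\ref{thm open} gives $(1)\Rightarrow(2)$.
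The implication $(2)\Rightarrow(3)$ is trivial.
For $(3)\Rightarrow(1)$, combine \cite[Proposition~1.8]{Nicholson-77} with (E2).
\end{proof}

Theorem~\ref{thm banach} turns known results on exchange rings into results on clean Banach algebras.
We write $\mathcal I^+$ for the unitization of an algebra $\mathcal I$, and $\mathcal B(X)$ and $\mathcal K(X)$ for the bounded and the compact operators on a Banach space $X$.

\begin{corollary}\label{cor consequences}
Let $\mathcal A$ be a unital real or complex Banach algebra.
\begin{enumerate}
\item[$(1)$] If $\mathcal A$ is clean, then so is each corner of $\mathcal A$.
If $M_n(\mathcal A)$ is clean for some $n$, then $\mathcal A$ is clean.
\item[$(2)$] Let $\mathcal I$ be a closed ideal of $\mathcal A$.
Then $\mathcal A$ is clean if and only if $\mathcal I^+$ and $\mathcal A/\mathcal I$ are clean and idempotents lift modulo $\mathcal I$.
\item[$(3)$] If $X$ is the complex space $c_0$ or $\ell^p$, $1\leqslant p<\infty$, then $\mathcal B(X)$ is clean.
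\end{enumerate}
\end{corollary}

\begin{proof}
$(1)$ This is the implication $(3)\Rightarrow(2)$ of Theorem~\ref{thm banach}.

$(2)$ Ara \cite[Theorem~2.2]{Ara-97} proved that a ring with an ideal $\mathcal I$ is an exchange ring if and only if $\mathcal I$ is an exchange ring in his nonunital sense, the quotient is an exchange ring, and idempotents lift modulo $\mathcal I$.
In particular, $\mathcal I$ is an exchange ring if and only if $\mathcal I^+$ is.
Now apply Theorem~\ref{thm banach} to $\mathcal A$, $\mathcal I^+$, and $\mathcal A/\mathcal I$.

$(3)$ The identity of $X$ factors through every noncompact operator on $X$; see \cite[Chapter~5]{Pietsch-80}.
Thus each nonzero $x\in\mathcal B(X)/\mathcal K(X)$ satisfies $yxz=1$ for some $y,z$, and this quotient is not a division ring.
It is therefore purely infinite simple \cite[Theorem~1.6]{AGP-02}, and such rings are exchange rings by \cite{Ara-04}.
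By Theorem~\ref{thm banach}, the quotient is clean.

Each $T\in\mathcal K(X)^+$ has countable spectrum, so we can choose $0<\gamma<1$ such that the circle $|\zeta|=\gamma$ misses it.
If $e$ is the Riesz idempotent of $T$ for the disc $|\zeta|<\gamma$, then $T-e$ is invertible.
Hence $\mathcal K(X)^+$ is clean.
Finally, an operator $T$ with $T^2-T$ compact also has countable spectrum, and for $e$ chosen in the same way, $1-e$ lifts the class of $T$.
The assertion follows from $(2)$.
\end{proof}

\section{Cleanness and the scalar field}
\label{sec fields}

The counterexample below adapts the index obstruction behind Bergman's ring \cite{CY-94} to Toeplitz operators on the Tate algebra.

\begin{proof}[Proof of Theorem~\ref{thm fields}]
$(2)\Rightarrow(1)$.
By Ostrowski's theorem, $\mathbb K$ is $\mathbb R$ or $\mathbb C$ as a topological field.
A unital Banach $\mathbb K$-algebra is then a real algebra with finitely open units, and Theorem~\ref{thm open} applies.

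$(1)\Rightarrow(2)$.
Suppose that $\mathbb K$ is non-archimedean.
Let $X$ be the space of power series in $t$ over $\mathbb K$ whose coefficients tend to zero, with the multiplicative norm $\|\sum x_it^i\|=\max|x_i|$.
Let $\mathcal F\subseteq\mathcal B(X)$ be the ideal of operators of finite rank, and let $\mathcal K$ be its closure.

For a nonzero polynomial $\varphi\in\mathbb K[t]$, let $M_\varphi$ be multiplication by $\varphi$, and let $d$ be the largest index at which a coefficient of $\varphi$ has maximal absolute value.
By Weierstrass division \cite[Section~2.2]{Bosch-14}, each $x\in X$ can be written uniquely as $x=\varphi y+z$ with $y\in X$ and a polynomial $z$ of degree less than $d$, and then $\|y\|\leqslant\|x\|/\|\varphi\|$.
So $M_\varphi$ is injective with cokernel of dimension $d$, and the operator $x\mapsto y$ is an inverse of $M_\varphi$ modulo $\mathcal F$ of norm at most $\|\varphi\|^{-1}$.

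Consequently, $\varphi\mapsto M_\varphi+\mathcal K$ extends to a unital homomorphism
\begin{equation*}
\Phi\colon\mathbb K(t)\to\mathcal B(X)/\mathcal K,
\end{equation*}
which is contractive for the absolute value $|\varphi/\psi|=\|\varphi\|/\|\psi\|$.
The identity of $\mathcal B(X)/\mathcal K$ has norm $1$, because operators within distance less than $1$ of the identity are invertible.
Thus $1\leqslant\|\Phi(\xi)\|\|\Phi(\xi^{-1})\|$ for $\xi\ne0$, and $\Phi$ is isometric.
The closure of its range is therefore a field, namely the completion of $\mathbb K(t)$.
Let $\mathcal A$ be the preimage of this field in $\mathcal B(X)$.
It is a unital Banach $\mathbb K$-algebra.

We claim that $\mathcal A$ is an exchange ring.
Let $T\in\mathcal A$.
Interchanging $T$ and $1-T$ if necessary, we may assume that $T\notin\mathcal K$.
Then $TT'=1-F-D$ for some $T'\in\mathcal A$, $F\in\mathcal F$, and $D\in\mathcal K$ with $\|D\|<1$.
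After multiplying $T'$ on the right by $(1-D)^{-1}$, we may assume that $D=0$.
Finite-dimensional algebras are exchange rings, so the algebra $\mathbb K[F]$ contains an idempotent $g\in\mathcal F$ with $1-g\in(1-F)\mathcal A\subseteq T\mathcal A$.
The corner $g\mathcal Ag$ is finite dimensional too, and Lemma~\ref{lem exchange} gives
\begin{equation*}
\mathcal A=(1-g)\mathcal A\oplus C_1\oplus C_2,\qquad C_1\subseteq T\mathcal A,\quad C_2\subseteq(1-T)\mathcal A.
\end{equation*}
The projection $e$ onto $(1-g)\mathcal A\oplus C_1$ along $C_2$ satisfies $e\in T\mathcal A$ and $1-e\in(1-T)\mathcal A$, as claimed.

Now choose $c\in\mathbb K$ with $|c|>1$, and let $T=M_{ct}$.
Both $T$ and $T-1=M_{ct-1}$ are injective with one-dimensional cokernel.
Let $e\in\mathcal A$ be an idempotent.
Since $\mathcal A/\mathcal K$ is a field, either $e$ or $1-e$ lies in $\mathcal K$.
An idempotent in $\mathcal K$ has finite rank, because a finite rank operator within distance less than $1$ of it is injective on its range.
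Hence $T-e$ is a finite rank perturbation of $T$ or of $T-1$.
It has index $-1$ and is not invertible.
Thus $\mathcal A$ is not clean, and $(1)$ fails.
\end{proof}

\end{document}
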